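\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Db}{\operatorname{D}^{\operatorname{b}}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title[VGIT and stability conditions]{Variation of GIT quotients and Bridgeland stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\labelenumi}{\emph{\alph{enumi})}}

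\begin{abstract}
We show that a variation of GIT with isolated center is realized by a path of Bridgeland stability conditions, in any dimension and for arbitrary weights. For a flop, the path joins the large volume limits of the two quotients. For a flip, it runs from large volume to the semi-orthogonal decomposition of Ballard, Favero, and Katzarkov. The proof rests on two general results. The first is a uniqueness theorem for stability conditions with the restriction property. The second lifts paths of stability conditions from the exceptional fiber of a contraction to the whole variety. As applications, we join large volume limits to full exceptional collections for moduli of points on a line and for spaces built from circle actions.
\end{abstract}

\maketitle

\section{Introduction}

A change of linearization in Geometric Invariant Theory changes the quotient by a flip or a flop. M. Ballard, D. Favero, and L. Katzarkov \cite{BFK} and D. Halpern-Leistner \cite{HL15} determined the effect on derived categories: the result is an equivalence or a semi-orthogonal decomposition.

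Physics predicts more. The different quotients should be limit points of one connected K\"ahler moduli space, and the functors should arise by moving through it. In mathematical terms, the quotients should be joined inside T. Bridgeland's space of stability conditions \cite{Br07}. This is also a basic expectation of the noncommutative minimal model program \cite{HL23}. The prediction became meaningful in all dimensions only when C. Li \cite{Li} constructed stability conditions at large volume on every smooth projective variety. We prove it for walls with isolated center.

Here is the setting. Let $X$ be a smooth connected variety, projective over an affine variety, with an action of a reductive group, $G$. Let $\mathcal L_t$, for $t\in[-1,1]$, be a segment of ample linearizations. Suppose the semi-stable locus takes the constant values $X^{\op{ss}}(-)$ for $t<0$ and $X^{\op{ss}}(+)$ for $t>0$. We call the wall at $t=0$ \textbf{isolated} if the following hold.
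\begin{itemize}
\item The quotient of $X^{\op{ss}}(0)$ is projective.
\item The complement of $X^{\op{ss}}(-)\cup X^{\op{ss}}(+)$ in $X^{\op{ss}}(0)$ is one orbit, with stabilizer $\mathbb G_m$. All other points of $X^{\op{ss}}(0)$ have finite stabilizer.
\item The stacks $\X_\pm:=[X^{\op{ss}}(\pm)/G]$ are nonempty and admit closed embeddings into weighted projective stacks.
\end{itemize}
The embeddings exist if $G$ acts freely on $X^{\op{ss}}(\pm)$, or if $G=\mathbb G_m$ \cite{AH}. Let $a_1,\dots,a_p$ and $-b_1,\dots,-b_r$ be the positive and negative weights on the normal space to the orbit. Set $\alpha=\sum a_i$ and $\beta=\sum b_j$. We label the sides so that $\alpha\ge\beta$. For each $d\in\mathbb Z$, \cite{BFK} provides a fully-faithful functor $\Phi_d$ and a decomposition
\[
\Db(\X_+)=\langle \cS_d,\ \Phi_d\Db(\X_-)\rangle ,
\]
where $\cS_d$ is generated by an exceptional collection of length $\mu=\alpha-\beta$. Let $\Stab^\dagger(\X_\pm)$ be the connected component of the space of numerical stability conditions containing the large volume limit. It is defined in Section \ref{sec: component}.

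\begin{introtheorem}\label{thm: vgit}
Consider an isolated wall and fix $d\in\mathbb Z$.
\begin{enumerate}
\item If $\mu=0$, the equivalence $\Phi_d$ carries $\Stab^\dagger(\X_-)$ onto $\Stab^\dagger(\X_+)$.
\item If $\mu>0$, then $\cS_d$ has a full exceptional collection, $E_1,\dots,E_\mu$, with the following property. For any $\sigma\in\Stab^\dagger(\X_-)$ and any $\phi_1\ll\cdots\ll\phi_\mu\ll0$, there is a point of $\Stab^\dagger(\X_+)$ whose stable objects are, up to shift, the objects $E_k$, of phase $\phi_k$, and the images under $\Phi_d$ of the $\sigma$-stable objects, with their phases and masses.
\end{enumerate}
\end{introtheorem}

In case \emph{b)}, letting the $\phi_k$ tend to $-\infty$ exhibits the decomposition of \cite{BFK} as the limit of a path starting at large volume. In both cases, the points of $\X_-$ become semi-stable objects on $\X_+$ after such a deformation. In case \emph{a)}, the window shift autoequivalences $\Phi_{d}\Phi_{d'}^{-1}$ preserve $\Stab^\dagger(\X_+)$.

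Theorem \ref{thm: vgit} can be iterated. Call a stability condition \textbf{exceptional} if its stable objects are the shifts of the members of a full exceptional collection.

\begin{introtheorem}\label{thm: applications}
The component $\Stab^\dagger(\X)$ contains an exceptional stability condition in each of the following cases.
\begin{enumerate}
\item $\X=(\PP^1)^n/\!\!/\op{PGL}_2$ with the symmetric linearization, for odd $n\geq5$.
\item $\X=(V\times(\C^N\setminus 0))/\mathbb G_m$ or $\X=[V/\mu_N]$, for $N\gg0$. Here $V$ is a smooth projective variety with a $\mathbb G_m$-action having finitely many fixed points, at which some ample equivariant line bundle has distinct weights.
\end{enumerate}
\end{introtheorem}

The main difficulty in Theorem \ref{thm: vgit} is to recognize the stability condition found at the far end of a path. For this we prove a general uniqueness theorem. Given a line bundle $H$, say that $\sigma$ has the \textbf{restriction property} for $H$ if tensoring with $H$ raises the maximal phase of every object by at most one.

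\begin{introtheorem}\label{thm: intro unique}
Let $V$ be a smooth projective variety and let $H$ be ample and globally generated. A stability condition on $\Db(V)$ which has the restriction property for $H$, and for which points are semi-stable of phase one, is determined by its central charge.
\end{introtheorem}

Theorem \ref{thm: intro unique} is a case of Theorem \ref{thm: unique}, which allows $H$ to define a contraction. The second general result, Theorem \ref{thm: lift}, concerns a morphism with a single positive-dimensional fiber. It says that a path of stability conditions on the objects supported on that fiber lifts to the whole derived category once the volume of the base is large.

These results stop short of the largest questions in the subject. We do not treat walls whose center has positive dimension. We obtain no new case of the Bondal--Orlov conjecture on flops. Our paths are not required to follow the central charges of quantum cohomology. Finally, Theorem \ref{thm: applications} does not produce an exceptional collection on $V$ itself.

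The view of a flop as a change of stability goes back to Bridgeland \cite{Br02}. Y. Toda developed it for crepant small resolutions of threefolds and for extremal contractions in low dimension \cite{To08,To13}. Semi-orthogonal decompositions were realized as limits of paths in \cite{HLJR}, using the gluing construction of J. Collins and A. Polishchuk \cite{CP}. T. Karube, A.-A. Robotis, and V. Zuliani constructed such paths, starting in the geometric region, for Grassmannians and quadrics \cite{KRZ}. T.-Y. Chou compares stability conditions across resolutions and blow ups by descent from weak stability conditions \cite{Ch}.

Our starting point is Li's construction \cite{Li} and its development in \cite{LLL}. For varieties, the independence of $\Stab^\dagger$ from choices and the full support property are treated in \cite{LLL,Che}. We reprove them in the form needed for stacks. The restriction property is Li's notion, up to strictness of the inequality. Uniqueness was known on products of elliptic curves \cite{FLZ,LMPSZ}, where the action of $\op{Pic}^0$ is available. The phase estimate in Lemma \ref{lem: bayer} and the statement of Lemma \ref{lem: distance one} are adapted from \cite{FLZ,Li}. We replace the group action by an induction over pencils of hyperplanes. The use of a subcategory of very small mass in Lemma \ref{lem: peel} is in the spirit of \cite{BPPW}.

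Section \ref{sec: background} collects facts on stability conditions, gluing, and Li's construction. Section \ref{sec: main} proves the uniqueness and lifting theorems. Section \ref{sec: vgit} applies them to VGIT and proves Theorem \ref{thm: vgit}. Section \ref{sec: applications} proves Theorem \ref{thm: applications}.

\section{Background}\label{sec: background}

We work over $\C$, and all functors are derived. By a \textbf{projective orbifold} we mean a smooth connected closed substack of a weighted projective stack. In every triangulated category below, the total Ext space between two objects is finite-dimensional.

\subsection{Stability conditions}

A stability condition, $\sigma=(Z,\cP)$, is always required to have the support property. For $\Db(\X)$ the lattice is the numerical Grothendieck group, unless stated otherwise. We write $\phi^\pm_\sigma(E)$ for the extreme Harder--Narasimhan (HN) phases of $E$, and $m_\sigma(E)$ for its mass. The distance between $\sigma$ and $\sigma'$ is the supremum of $|\phi^\pm_\sigma-\phi^\pm_{\sigma'}|$ and $|\log(m_\sigma/m_{\sigma'})|$ over nonzero objects. For a linear functional $Y$, set
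\[
\|Y\|_\sigma=\sup_{E\neq0}\ |Y(E)|/m_\sigma(E).
\]
The support property says that this is finite for each $Y$ on the lattice.

\begin{lemma}\label{lem: basic}
There are absolute constants, $\epsilon_0$ and $C_0$, such that the following hold.
\begin{enumerate}
\item Mass is subadditive in exact triangles.
\item If $\|Z'-Z\|_\sigma=\epsilon<\epsilon_0$, the segment from $Z$ to $Z'$ lifts to a path starting at $\sigma$ and staying within distance $C_0\epsilon$ of it.
\item Two lifts of a path of central charges which agree at one point agree everywhere.
\item Let $Z_s$ be a piecewise $C^1$ path with a lift, $\sigma_s$, over $[0,s_0)$. If $\|\dot Z_s\|_{\sigma_s}\le C$, then the lift extends over $s_0$, and $\sigma_s$ is within distance $C_0Cs$ of $\sigma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is in \cite{Ik}. The next two are Bridgeland's deformation theorem \cite[Sections 6--8]{Br07}. The last follows by applying \emph{b)} on short intervals.
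\end{proof}

We will often use the following consequence of \emph{a)}. Fix a set of stability conditions on $\Db(\X)$. Call $F$ \textbf{bounded} if there is a constant $C_F$ with $m_\sigma(E\otimes F)\le C_Fm_\sigma(E)$ for all $E$ and all $\sigma$ in the set. Then the bounded objects form a thick subcategory.

A \textbf{finite heart} is the heart of a bounded t-structure which has finite length and finitely many simple objects. For a finite heart $\cH$, its \textbf{cell} is the set of stability conditions with $\cH\subset\cP(\frac12,\frac32)$. The central charge identifies the cell with the convex set of those $Z$ with $\op{Re}Z(S)<0$ for each simple object $S$.

\subsection{Gluing}

Let $\mathcal C=\langle\cS,\mathcal B\rangle$ be a semi-orthogonal decomposition into admissible subcategories. Let $\lambda_{\mathcal B}$ be the left adjoint to the inclusion of $\mathcal B$.

\begin{lemma}\label{lem: glue}
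Suppose stability conditions on $\cS$ and $\mathcal B$ satisfy
\begin{equation}\label{eq: gap}
\phi^-(\lambda_{\mathcal B}S)\ge\phi(S)+1
\end{equation}
for each semi-stable $S\in\cS$. Then there is a stability condition on $\mathcal C$ whose stable objects are those of $\cS$ and those of $\mathcal B$, with the same phases and masses. It depends continuously on the pair.

Suppose the pair varies in a compact set, and the first member lies in the component of the cell of a finite heart. Then \eqref{eq: gap} holds throughout after all phases in $\cS$ are lowered by a large constant.
\end{lemma}

\begin{proof}
This is a case of the gluing in \cite{CP}. Decompose an object into its two components and take their HN filtrations. By \eqref{eq: gap}, $\Hom(S,B)=\Hom(S,B[1])=0$ for semi-stable $S$ and $B$ with $\phi(S)>\phi(B)$. So the factors can be reordered by phase. This gives a slicing, and the support property and continuity are inherited from the two pieces.

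For the last statement, the semi-stable objects of $\cS$ with phase in $[0,1]$ are iterated extensions of finitely many fixed objects.
\end{proof}

\begin{lemma}\label{lem: peel}
Let $\cH$ be a finite heart in $\mathcal C$, and suppose $\cS$ is generated by some of its simple objects. Let $Z'$ vanish on those simple objects and be negative on the others. Let $Y$ take the value $-1$ on the simple objects in $\cS$. For any integer $J\gg0$ and then any small $\delta>0$, the path
\[
Z_t=Z'+\delta e^{-i\pi t}Y,\qquad 0\le t\le J,
\]
lifts to a path from the cell of $\cH$ to the cell of a finite heart, $\cH^J$. The simple objects of $\cH^J$ are the objects $S[J]$, for $S$ simple in $\cH\cap\cS$, and the simple objects of the heart induced by $\cH$ on $\mathcal B\cong\mathcal C/\cS$.
\end{lemma}

\begin{proof}
Since $\cS$ is admissible, it defines a recollement. Let $\cH^j$ be the heart glued from $(\cH\cap\cS)[j]$ and the induced heart on $\mathcal C/\cS$, as in \cite[Section 1.4]{BBD}. Then $\cH^0=\cH$ and each $\cH^j$ is finite. Its simple objects are the $S[j]$ and the intermediate extensions of the simple objects of the quotient.

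An intermediate extension is the unique lift having no morphisms of degree $\le0$ to or from any $S[j]$. For $j\gg0$, the lift in $\mathcal B$ has this property. This describes $\cH^J$.

Choose $\delta$ so small that, for all $t$ and all $0\le j\le J$, the intermediate extensions have $Z_t$-phase in $(\frac34,\frac54)$. For $|t-j|\le\frac12$, the objects $S[j]$ have phase $1+j-t$. So the simple objects of $\cH^j$ lie in an open half-plane, and they define a continuous family of stability conditions on this interval.

At $t=j+\frac12$, we have $\cP(\frac12)=\cH^j\cap\cS$. Hence $\cP(>\frac12)$ consists of the objects in the aisle of $\cH^j$ with no maps to $\cH^j\cap\cS$. This is the aisle of $\cH^{j+1}$. So consecutive families agree at their common endpoint.
\end{proof}

\subsection{Li's stability conditions}

\begin{proposition}\label{prop: polishchuk}
Let $g:\mathcal Y\to\mathcal Z$ be an affine morphism of smooth quasi-projective quotient Deligne--Mumford stacks.
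\begin{enumerate}
\item Let $(Z,\cP)$ be a stability condition on $\Db(\mathcal Z)$. Suppose $g_*\cO$ is a direct sum of coherent sheaves $F$ with $\cP(\ge\phi)\otimes F\subset\cP(\ge\phi)$ for all $\phi$. Then the category of complexes $E$ with $g_*E\in\Db(\mathcal Z)$ has a stability condition with central charge $Z\circ g_*$, in which $E$ is semi-stable of phase $\phi$ exactly when $g_*E$ is.
\item Let $g$ be finite, flat, and surjective. Let $(Z,\cP)$ be a stability condition on $\Db(\mathcal Y)$ with $g^*g_*\cP(\le\phi)\subset\cP(\le\phi)$ for all $\phi$. Then $g^*$ induces a stability condition on $\Db(\mathcal Z)$ in the same way.
\end{enumerate}
In both cases, the support property holds for the original lattice.
\end{proposition}

\begin{proof}
Apply \cite[Theorem 2.1.2]{Po} to $g_*$, respectively $g^*$, for each $\phi$. See also \cite[Proposition 3.3]{Li}.
\end{proof}

Let $\PP=\prod_j\PP_j$ be a finite product of weighted projective stacks of dimensions $n_j$. Let $\cO_j(1)$ be the line bundle from the $j$-th factor and let $h_j$ be its first Chern class.

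\begin{theorem}\label{thm: li}
There is a continuous family of stability conditions $\sigma_\tau$ on $\Db(\PP)$, for $\tau=(\tau_j)$ with $\op{Im}\tau_j>0$, with central charge
\[
Z_\tau(E)=-\int_{\PP} e^{-\sum\tau_jh_j}\op{ch}(E).
\]
It has the support property for the lattice of Chern characters and satisfies the following.
\begin{enumerate}
\item Tensoring with $\cO_j(1)$ replaces $\tau_j$ by $\tau_j+1$, and it preserves each $\cP_\tau(\ge\phi)$.
\item There is a constant $C$ with $\|\partial^IZ_\tau\|_{\sigma_\tau}\le C\prod_j(\op{Im}\tau_j)^{-I_j}$ for all $\tau$ and all multi-indices $I$.
\item Sheaves of finite length are semi-stable of phase $1$. The line bundle $\bigotimes\cO_j(k_j)$ is semi-stable of phase $1+\frac1\pi\sum n_j\arg(k_j-\tau_j)$, where $\arg\in(-\pi,0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For projective space this is the family of \cite{Li,LLL}. We explain the changes.

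Let $E$ be an elliptic curve, and let $H_l$ be the class of a fiber of the $l$-th projection of $E^n$. Put $Z_\tau=-\int e^{-\sum\tau_lH_l}\op{ch}$. We use the lattice given by the intersection numbers of $\op{ch}$ with monomials in the $H_l$. There is a stability condition with $\tau=(i,\dots,i)$ in which points have phase one. Moreover, a stability condition is determined by its central charge and the phase of points. See \cite[Theorems 5.1 and 5.2]{Li}, which come from \cite{Liu,FLZ,LMPSZ}.

Multiplication by $k$ on one factor induces new stability conditions through $g_*$ and $g^*$, as in \cite[Lemma 5.3]{Li}. Up to scale, this replaces $\tau_l$ by $k^{\pm2}\tau_l$. Tensoring replaces $\tau_l$ by $\tau_l\pm1$. None of these operations increases $\prod(\op{Im}\tau_l)^{I_l}\|\partial^IZ_\tau\|$. We obtain a dense set of $\tau$ on which \emph{b)} holds with a single constant. By Lemma \ref{lem: basic} and uniqueness, the family extends continuously to all $\tau$.

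On $E^n$, the second half of \emph{a)} is \cite[Lemma 2.3]{Li}. Line bundles are stable by \cite{FLZ}. Their maps to and from points force their phases into $[1-n,1]$ for all $\tau$, which fixes the branch in \emph{c)}.

Now take $\tau_l=2\tau_j$ on the $j$-th block of $n_j$ factors. Descend one block at a time along
\[
E^{n_j}\to(\PP^1)^{n_j}\to\PP^{n_j}\to\PP_j,
\]
using Proposition \ref{prop: polishchuk}. At each step, $g^*g_*$ has a filtration whose quotients are pullbacks by automorphisms followed by non-positive twists. For the double covers and the quotient by the symmetric group, this is \cite[Sections 4 and 6]{Li}. The automorphisms there preserve the stability condition by uniqueness on $E^n$.

The last map is $x_i\mapsto x_i^{a_i}$. Its fiber square is cut out by the equations $\prod_{\zeta^{a_i}=1}(x_i-\zeta x_i')=0$, and the linear factors give the filtration. The automorphisms here lie in a connected group, so they act trivially by \cite[Theorem 3.5.1]{Po}. All the stated properties are inherited.
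\end{proof}

\begin{lemma}\label{lem: beilinson}
Let $w_j$ be the sum of the weights of $\PP_j$, and fix integers $d_j$. Let $\cH$ consist of the objects $E$ with $\Hom(L,E[l])=0$ for all $l\ne0$ and all
\[
L=\bigotimes\cO_j(k_j),\qquad d_j\le k_j<d_j+w_j.
\]
For $\tau_j=d_j-\frac12+i\epsilon$ with $\epsilon$ small, $\sigma_\tau$ lies in the cell of $\cH$. Consequently, every $\sigma_\tau$ has the support property for $K_0(\PP)$.
\end{lemma}

\begin{proof}
These $L$ form a full strong exceptional collection, so $\cH$ is a finite heart. By Theorem \ref{thm: li}, both $L$ and $L\otimes\omega_{\PP}[\dim\PP]$ have phase within $\frac14$ of $1$.

Let $E$ be semi-stable of phase $\phi\in(\frac12,\frac32]$. If $\Hom(L,E[l])\ne0$, then Serre duality gives $|\phi+l-1|\le\frac14$, so $l=0$. Some such space is nonzero. Hence $\cP(\frac12,\frac32]=\cP[\frac34,\frac54]\subset\cH$, and the two hearts coincide. The last claim follows because masses change by a bounded factor along a path.
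\end{proof}

\section{Main results}\label{sec: main}

Let $\X$ be a projective orbifold, let $f:\X\to\PP^M$ be a morphism, and set $H=f^*\cO(1)$. In this section, $E(k)$ means $E\otimes H^k$. Let $\mathcal D\subset\Db(\X)$ be the category of objects supported on a fixed closed subset, possibly all of $\X$. A stability condition on $\mathcal D$ has the restriction property if
\[
\phi^+(E(1))\le\phi^+(E)+1\quad\text{for all }E.
\]

\subsection{The restriction property}

A linear form $s\in\op{H}^0(\PP^M,\cO(1))$ gives a natural morphism $s_E:E\to E(1)$. Let $K_s$ be the cone of $s:\cO(-1)\to\cO$. For a space $U$ of linear forms, let $\mathcal D_U$ be the class of objects $E\in\mathcal D$ with $s_E=0$ for all $s\in U$. This class is not triangulated, but it is closed under shifts and twists.

If $E\in\mathcal D_U$, then $E\otimes K_s\in\mathcal D_{U+\C s}$. If $s_E=0$, then $E$ is a summand of $E\otimes K_s$. In particular, when $\dim U=M$, each $E\in\mathcal D_U$ is supported on a fiber of $f$, and $s_E$ is an isomorphism for $s\notin U$.

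Throughout this subsection, $\sigma$ has the restriction property.

\begin{lemma}\label{lem: truncation}
The class $\mathcal D_U$ is closed under HN truncations.
\end{lemma}

\begin{proof}
Let $A\to E\to B$ be a triangle with $A\in\cP(>\phi)$ and $B\in\cP(\le\phi)$. Suppose $s_E=0$. Then $s_A$ factors through a morphism $A\to B(1)[-1]$, and $s_B$ factors through a morphism $A[1]\to B(1)$. Both vanish since $B(1)\in\cP(\le\phi+1)$.
\end{proof}

\begin{lemma}\label{lem: bayer}
For all $E$, we have $\phi^+(E(-1))\le\phi^+(E)$ and $\phi^-(E(1))\ge\phi^-(E)$.
\end{lemma}

\begin{proof}
We prove both inequalities on $\mathcal D_U$ by descending induction on $\dim U$. If $\dim U=M$, then $E(1)\cong E$.

Otherwise, take $s\notin U$ and set $C=E\otimes K_s$. Let $F$ be the first HN factor of $C$. It lies in $\mathcal D_{U+\C s}$, so $\phi^-(F(1))\ge\phi(F)$ by induction. The triangle $E\to C\to E(-1)[1]$ shows that either $\Hom(F,E)$ or $\Hom(F(1),E[1])$ is nonzero. In both cases, $\phi^+(C)\le\phi^+(E)+1$. The triangle $C[-1]\to E(-1)\to E$ now gives the first inequality.

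For the second, let $B\in\mathcal D_U$ be the last HN factor of $E(1)$. Then $\Hom(E,B(-1))\neq0$, so $\phi^-(E)\le\phi^+(B(-1))\le\phi(B)$.
\end{proof}

\begin{lemma}\label{lem: fiber}
If $E$ is supported on the fiber $f^{-1}(y)$, so are its HN factors. Thus $\sigma$ restricts to the category of such objects.
\end{lemma}

\begin{proof}
Let $A\to E$ be the truncation to $\cP(>\phi)$. If $s(y)\ne0$, then $s_E$ is an isomorphism. By Lemma \ref{lem: bayer}, $A(1)\in\cP(>\phi)$. So the composite $A(1)\to E(1)\cong E$ lifts uniquely to $A$, and the lift is a left inverse of $s_A$.

The objects $A$ and $A(1)$ have the same number of indecomposable summands, so $s_A$ is an isomorphism. Therefore the image of the support of $A$ avoids every hyperplane not passing through $y$.
\end{proof}

\subsection{Uniqueness}

Let $\sigma$ and $\sigma'$ be stability conditions on $\mathcal D$ with the same central charge, both with the restriction property.

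\begin{lemma}\label{lem: distance one}
If $|\phi^\pm_\sigma-\phi^\pm_{\sigma'}|\le1$ on $\mathcal D_U$, then $\sigma$ and $\sigma'$ have the same semi-stable objects in $\mathcal D_U$, with the same phases.
\end{lemma}

\begin{proof}
Let $A\in\mathcal D_U\cap\cP(\phi)$. Take the triangle $A_+\to A\to A_-$ with $A_+\in\cP'(\phi,\phi+1]$ and $A_-\in\cP'(\le\phi)$. Both lie in $\mathcal D_U$.

The hypothesis gives $\phi^-_\sigma(A_+)>\phi-1$ and $\phi^+_\sigma(A_-[-1])\le\phi$. The triangle $A_-[-1]\to A_+\to A$ then shows that $A_+\in\cP(\phi-1,\phi]$. If $A_+$ were nonzero, $Z(A_+)$ would lie in two disjoint half-planes. So $\phi^+_{\sigma'}(A)\le\phi$. The dual argument gives $\phi^-_{\sigma'}(A)\ge\phi$. Finally, exchange $\sigma$ and $\sigma'$.
\end{proof}

\begin{theorem}\label{thm: unique}
If $|\phi^\pm_\sigma(E)-\phi^\pm_{\sigma'}(E)|\le1$ for every $E$ supported on a fiber of $f$, then $\sigma=\sigma'$.
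\end{theorem}

\begin{proof}
We show that $\sigma$ and $\sigma'$ agree on $\mathcal D_U$ by descending induction on $\dim U$. For $\dim U=M$, this is Lemma \ref{lem: distance one}.

Let $\dim U<M$. We claim that, for $A,B\in\mathcal D_U$,
\begin{equation}\label{eq: pencil}
\phi^-_\sigma(A)>\phi^+_{\sigma'}(B)+1\quad\Longrightarrow\quad\Hom(A,B)=0 .
\end{equation}
For any $s\notin U$, the induction hypothesis and Lemma \ref{lem: bayer} give
\[
\phi^+_\sigma(B\otimes K_s)=\phi^+_{\sigma'}(B\otimes K_s)\le\phi^+_{\sigma'}(B)+1 .
\]
So $A$ has no maps to $B\otimes K_s$ or to $B\otimes K_s[-1]$. Hence
\[
s:\Hom(A,B(-1))\to\Hom(A,B)
\]
is bijective. Choose a two-dimensional space of linear forms meeting $U$ only in zero. We obtain a pencil of linear maps, all of whose nonzero members are invertible. The determinant is then a binary form with no zeros on $\PP^1$, so it has degree zero. This proves \eqref{eq: pencil}.

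Let $E\in\mathcal D_U$. Applying \eqref{eq: pencil} to the map from the first $\sigma$-factor of $E$ gives $\phi^+_\sigma(E)\le\phi^+_{\sigma'}(E)+1$. Applying it to the map to the last $\sigma'$-factor gives $\phi^-_\sigma(E)\le\phi^-_{\sigma'}(E)+1$. By symmetry, Lemma \ref{lem: distance one} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: intro unique}]
The fibers of the morphism defined by $H$ are finite. For an object with finite support, the HN filtration is the filtration by cohomology sheaves. Apply Theorem \ref{thm: unique}.
\end{proof}

\subsection{The large volume component}\label{sec: component}

A \textbf{presentation} of $\X$ is a closed embedding into a weighted projective stack, together with finitely many morphisms to projective spaces. It defines a closed embedding $\iota:\X\to\PP$ into the product.

The sheaf $\iota_*\cO_\X$ has a finite resolution by sums of line bundles with $\cO_\PP$ in degree zero. When all $\op{Im}\tau_j$ are large, tensoring with these line bundles moves phases by less than one, by Theorem \ref{thm: li} and Lemma \ref{lem: basic}. Proposition \ref{prop: polishchuk} then gives stability conditions $\sigma^\iota_\tau$ on $\Db(\X)$, with central charge
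\begin{equation}\label{eq: charge}
Z^\iota_\tau(E)=-\int_\X e^{-\sum\tau_jh_j}\op{ch}(E)\op{td}(\X)\op{td}(\PP)^{-1}.
\end{equation}
Sheaves of finite length are semi-stable of phase one.

The restrictions of the line bundles on $\PP$ are bounded, uniformly for large $\op{Im}\tau_j$, and they generate $\Db(\X)$. So \emph{every} object $F$ is bounded, uniformly for large $\op{Im}\tau_j$. By Lemma \ref{lem: beilinson}, the functional $E\mapsto\chi(E\otimes F)$ has finite norm. Thus $\sigma^\iota_\tau$ has the support property for the numerical Grothendieck group.

\begin{proposition}\label{prop: component}
For all presentations, the stability conditions $\sigma^\iota_\tau$ lie in one connected component. We denote it by $\Stab^\dagger(\X)$.
\end{proposition}

\begin{proof}
Take two presentations, $\iota_1$ and $\iota_2$. Let $\omega_k$ be the ample class $\sum h_j$ of $\iota_k$. Let $H_k$ be a globally generated power of the line bundle coming from the weighted factor of $\iota_k$.

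Choose a third presentation, $\iota$, with the following properties. It includes the morphisms defined by $H_1$ and $H_2$. Its classes $h_j$ span $\op{NS}(\X)_{\mathbb R}$. Each $\omega_k$ is a combination of them with strictly positive coefficients. This is possible because the ample cone is open and convex.

For $\lambda\gg0$, compare the stability conditions given by $\iota$ and by $\iota_k$ at the class $i\lambda\omega_k$. Their integrands in \eqref{eq: charge} differ by a fixed polynomial in the $h_j$ with constant term one. By Theorem \ref{thm: li} and Lemma \ref{lem: basic}, we can move the first by a distance $O(1/\lambda)$ so that the central charges agree. Both then have the restriction property for $H_k$, and their phases are close on objects with finite support. They coincide by Theorem \ref{thm: unique}.
\end{proof}

\subsection{Lifting paths from a fiber}\label{sec: lift}

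Assume now that all fibers of $f$ are finite except for the one over a point $y$. Let $\N\subset\Db(\X)$ be the category of objects supported on $f^{-1}(y)$.

Take the presentation consisting of $f$ and an embedding into a weighted projective stack. Let $A$ be the line bundle of that embedding. Fix $\lambda\gg0$ and, for $v\ge\lambda$, put $\sigma_v=\sigma^\iota_{(i\lambda,iv)}$. Tensoring with $H$ moves $\sigma_v$ by $O(1/v)$. By Lemma \ref{lem: fiber}, $\sigma_v$ restricts to $\N$. The central charge on $\N$ does not depend on $v$, so neither does the restriction. Call it $\rho_0$.

Let $\Gamma\subset\op{Pic}(\X)$ be a finitely generated subgroup containing $A$ and $H$. For a suitable $\ell$, the $\ell$-th power of each $L\in\Gamma$ comes from the coarse space, so it is unipotent in $K_0(\X)$. Hence the image of $\C[\Gamma]$ in $K_0(\X)_\C$ is Artinian. Let $R$ be its local factor on which every $L$ is unipotent. Then $R$ is a quotient of $\C[\ell\Gamma]$, and its elements of rank one are units.

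Stabilizers act faithfully on $A$. So the classes in $R$ vanish on all twisted sectors, and the Riemann--Roch theorem \cite{Toe} gives
\[
\chi(E\otimes\Theta)=\int_\X\op{ch}(E)\op{ch}(\Theta)\op{td}(\X),\qquad\Theta\in R.
\]

\begin{definition}
An \textbf{admissible class} is a pair $\Theta=(\Theta',\Theta'')$, with $\Theta'\in R$ of rank one and $\Theta''\in K_0(\N)_\C$. Set
\[
Z_{\Theta,v}(E)=-\chi\big(E\otimes(\Theta'+\Theta'')\otimes H^{-iv}\big),
\]
where $H^{-iv}$ is defined by the binomial series.
\end{definition}

The restriction of $Z_{\Theta,v}$ to $\N$ is independent of $v$. By \eqref{eq: charge}, $\sigma_v$ has central charge $Z_{\Theta_0,v}$ for a fixed admissible class $\Theta_0=(\Theta_0',0)$.

\begin{theorem}\label{thm: lift}
Let $\Theta_s$, for $0\le s\le1$, be a piecewise $C^1$ path of admissible classes in a finite-dimensional space, starting at $\Theta_0$. Suppose the central charges on $\N$ lift to a path of stability conditions $\rho_s$ starting at $\rho_0$. Then, for $v\gg0$, the path $Z_{\Theta_s,v}$ lifts to a path $\sigma_{s,v}$ starting at $\sigma_v$. Moreover:
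\begin{enumerate}
\item each $\sigma_{s,v}$ has the restriction property for $H$;
\item its restriction to $\N$ is $\rho_s$;
\item sheaves of finite length away from $f^{-1}(y)$ are semi-stable of phase one.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $Z_s=Z_{\Theta_s,v}$, and write $m_s$ for the mass of the lift where it exists. Fix $K>1$. Consider the largest interval starting at $0$ on which the lift exists and $m_0\le Km_s$. Below, $C$ denotes constants independent of $K$, $v$, and $s$.

\emph{Step 1: the restriction property persists.} Choose $F_s\in\C[\ell\Gamma]$, in a fixed finite-dimensional space and with bounded coefficients, such that $F_s\Theta'_0=\Theta'_s$. Since $H$ acts trivially on $K_0(\N)$,
\[
Z_s(E(-1))-Z_s(E)=Z_0(E(-1)\otimes F_s)-Z_0(E\otimes F_s).
\]
By Theorem \ref{thm: li} and the uniform boundedness in Section \ref{sec: component}, this is at most $Cm_0(E)/v\le CKm_s(E)/v$ in absolute value.

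For $v$ large in terms of $K$, there is therefore a deformation of $\sigma_{s,v}$, at distance less than one, with the same central charge as $\sigma_{s,v}\otimes H$. It is continuous in $s$ and equals $\sigma_{s,v}\otimes H$ at $s=0$. By Lemma \ref{lem: basic}, the two are equal for all $s$. This gives \emph{a)}, and it shows that $m_s(E(\pm1))\le e\,m_s(E)$.

By Lemma \ref{lem: fiber}, $\sigma_{s,v}$ restricts to each fiber. Uniqueness of lifts gives \emph{b)}. It also gives \emph{c)}, as the central charge on any other fiber is constant in $s$.

\emph{Step 2: objects of $\N$ are bounded.} The path $\rho_s$ is compact and independent of $v$. So $m_s$ and $m_0$ differ on $\N$ by at most a factor $C$.

Let $N\in\N$, and let $s_1,\dots,s_M$ be linear forms cutting out $y$. Some powers of the $s_j$ act as zero on $N$. Let $P$ be the Koszul complex on these powers. Then $N$ is a summand of $N\otimes P$. For any $E$, the object $E\otimes P$ lies in $\N$. Hence
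\[
m_s(E\otimes N)\le Cm_0(E\otimes P\otimes N)\le Cm_0(E\otimes P)\le Cm_s(E\otimes P)\le Cm_s(E).
\]
The last inequality uses Step 1. The support property of $\rho_0$ then gives
\begin{equation}\label{eq: local}
|\chi(E\otimes N)|\le Cm_s(E).
\end{equation}

\emph{Step 3: line bundles from the coarse space are bounded.} Let $L$ be one, and let $\mathcal U=\X\setminus f^{-1}(y)$. The bundle $H$ is ample on the coarse space of $\mathcal U$, so its powers generate the perfect complexes there \cite[Theorem 4]{Or}. Since $\Db(\mathcal U)=\Db(\X)/\N$, the bundle $L$ lies in the thick subcategory generated by $\N$ and the powers of $H$. By Steps 1 and 2,
\begin{equation}\label{eq: twist}
m_s(E\otimes L)\le Cm_s(E).
\end{equation}

\emph{Step 4: conclusion.} Choose $G_s\in\C[\ell\Gamma]$, again with bounded coefficients in a fixed finite-dimensional space, such that $G_s\Theta'_s=\dot\Theta'_s$. Then
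\[
\dot Z_s(E)=Z_s(E\otimes G_s)-\chi\big(E\otimes(\dot\Theta''_s-G_s\Theta''_s)\big).
\]
By \eqref{eq: local} and \eqref{eq: twist}, $\|\dot Z_s\|_{\sigma_{s,v}}\le C$. Lemma \ref{lem: basic} shows that the lift extends over the end of our interval and that $m_0\le e^{C_0C}m_s$ there. Since $C$ does not depend on $K$, we may take $K>e^{C_0C}$. The interval is then all of $[0,1]$.
\end{proof}

\section{Varying the GIT quotient and comparing stability conditions}\label{sec: vgit}

Fix an isolated wall. Let $\mathcal W=[X^{\op{ss}}(0)/G]$, and embed its good moduli space in $\PP^M$. We obtain morphisms $f_\pm:\X_\pm\to\PP^M$. Their fibers are finite away from the image, $y$, of the special orbit. We use the notation of Section \ref{sec: lift} on both sides. We take $\Gamma_\pm$ to be the images of one finitely generated subgroup $\Gamma\subset\op{Pic}(\mathcal W)$, which is possible since $\mathcal W$ is smooth.

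We treat $d=0$. Other values of $d$ only translate the windows below.

\subsection{Windows and the local model}

By Luna's slice theorem, the formal neighborhood of the fiber of $\mathcal W$ over $y$ agrees with that of $[\mathbb A^{p+r}/\mathbb G_m]$ over the origin of its affine quotient. Here the coordinates $x_i$ are sections of $\cO(a_i)$, and the coordinates $z_j$ are sections of $\cO(-b_j)$. So we may compute $\N_\pm$ on
\[
M_+=[\{x\ne0\}/\mathbb G_m],\qquad M_-=[\{z\ne0\}/\mathbb G_m].
\]
These are vector bundles over the exceptional fibers $\PP(a)$ and $\PP(b)$.

\begin{proposition}\label{prop: windows}
Each $E\in\Db(\X_-)$ has a unique lift $\widetilde E\in\Db(\mathcal W)$ whose fiber at the special point is a sum of shifts of $\cO(0),\dots,\cO(\beta-1)$. The functor $\Phi(E)=\widetilde E|_{\X_+}$ is fully-faithful, commutes with tensoring by $H$, and is the identity away from $y$. The right orthogonal $\cS$ of its image is generated by the exceptional collection
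\[
\cO_{\PP(a)}(\beta-\alpha),\dots,\cO_{\PP(a)}(-1).
\]
The bundles $\bigoplus_{k=0}^{\alpha-1}\cO(k)$ on $M_+$ and $\bigoplus_{k=0}^{\beta-1}\cO(k)$ on $M_-$ are tilting bundles.
\end{proposition}

\begin{proof}
This is the window theorem, \cite[Section 3]{BFK} and \cite{HL15}, applied to $\mathcal W$ and to the local model.
\end{proof}

Let $\cH_\pm\subset\N_\pm$ be the hearts defined by these tilting bundles. They are the categories of finite-dimensional nilpotent modules over the endomorphism algebras, so they are finite. Let $S_0,\dots,S_{\alpha-1}$ be the simple objects of $\cH_+$, indexed so that $S_k$ is dual to $\cO(k)$.

An object of $\N_+$ lies in $\cS$ exactly when it is right orthogonal to $\cO(0),\dots,\cO(\beta-1)$. Hence $\cS$ is generated by $S_\beta,\dots,S_{\alpha-1}$, and $\cH_+$ induces $\cH_-$ on $\N_+/\cS\cong\N_-$.

More generally, for $\beta\le k<\alpha$, the objects $S_k,\dots,S_{\alpha-1}$ generate the subcategory of $\cS$ right orthogonal to $\cO(0),\dots,\cO(k-1)$. Computing cohomology on $\PP(a)$ identifies it as
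\begin{equation}\label{eq: filtration}
\langle\cO_{\PP(a)}(k-\alpha),\dots,\cO_{\PP(a)}(-1)\rangle .
\end{equation}

Write $q=[\cO(1)]$, and let $j:\PP(a)\to\X_+$ be the inclusion. Then $j_*$ identifies $K_0(\N_+)_\C$ with
\[
K_0(\PP(a))_\C=\C[q^{\pm1}]\big/\textstyle\prod(1-q^{a_i}).
\]
The Euler pairing on $\PP(a)$ is perfect. So each functional on $K_0(\N_+)$ has the form
\[
Z^g(j_*F)=-\chi(\PP(a),F\otimes g)
\]
for a unique $g$ in this ring. The ring is a product of local rings indexed by roots of unity.

Let $\mathfrak A_+$ be the affine space of those $Z^g$ such that $g(1)=1$ and the component of $g$ at each root of unity $\zeta\ne1$ is divisible by $\prod(1-q^{b_j})$. Define $\mathfrak A_-$ symmetrically.

\begin{lemma}\label{lem: surjective}
Restriction to $\N_\pm$ is an affine surjection from the admissible classes onto $\mathfrak A_\pm$.
\end{lemma}

\begin{proof}
The bundle $A$ restricts to $q^c$, with $c$ prime to every $a_i$. So $R$ restricts onto the local factor at $q=1$. The group $K_0(\N_+)_\C$ restricts onto the ideal generated by $j^*j_*\cO=\prod(1-q^{b_j})$, and this ideal vanishes at $q=1$.
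\end{proof}

\begin{lemma}\label{lem: transport}
For each admissible class $\Theta$ on $\X_+$, there is an admissible class $\Theta^-$ on $\X_-$ with $Z_{\Theta,v}\circ\Phi=Z_{\Theta^-,v}$ for all $v$.
\end{lemma}

\begin{proof}
The weight multiplicities of $\widetilde E$ at the special point are the coordinates of $[E|_{\PP(b)}]$ in the basis $1,q,\dots,q^{\beta-1}$. So any linear function of them has the form $\chi(E\otimes N)$, with $N\in K_0(\N_-)_\C$. The term $\chi(\Phi E\otimes\Theta'')$ is such a function.

The image of $\C[\Gamma]$ in $K_0(\X_+)_\C\times K_0(\X_-)_\C$ is Artinian. Lifting $\Theta'$ to its unipotent local factor, we find $F\in\C[\Gamma]$ which restricts to $\Theta'$ on $\X_+$ and to an element of $R$ of rank one on $\X_-$. Consider
\[
\chi(\X_+,\widetilde E\otimes F\otimes H^{-iv})-\chi(\X_-,\widetilde E\otimes F\otimes H^{-iv}).
\]
Comparing each term with the Euler characteristic on $\mathcal W$, we see that this is a difference of Euler characteristics of local cohomology along the two unstable strata. Each stratum is a quotient by $\mathbb G_m$ of a vector space with weights of one sign, and its normal weights have the other sign.

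Filtering local cohomology by symmetric powers of the normal bundle leaves finitely many nonzero terms. Each is a linear function of the weight multiplicities of $\widetilde E$. They do not depend on $v$, because $H$ is trivial on the strata.
\end{proof}

\subsection{Paths on the exceptional fiber}

\begin{lemma}\label{lem: local path}
If $\lambda$ is large, there is a path in $\Stab(\N_\pm)$ from $\rho_0$ to the cell of $\cH_\pm$ whose central charges lie in $\mathfrak A_\pm$.
\end{lemma}

\begin{proof}
The two sides are symmetric, so consider $\N_+$. Let $\pi:M_+\to\PP(a)$ be the projection. Then $\pi_*\cO$ is a sum of line bundles $\cO(k)$ with $k\ge0$. By Theorem \ref{thm: li} and Proposition \ref{prop: polishchuk}, each $\sigma_\tau$ on $\PP(a)$ induces a stability condition on the objects of $\Db(M_+)$ with proper support.

The category $\N_+$ is an orthogonal summand of that category, so we obtain a family $\rho^\tau$ on $\N_+$. The central charges involve no twisted sectors, so they lie in $\mathfrak A_+$. By Lemma \ref{lem: beilinson}, $\rho^\tau$ is in the cell of $\cH_+$ for $\tau$ near $-\frac12$.

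It remains to join this family to $\rho_0$. Let $c>0$ be the weight of $A$, and let $h=c_1(\cO(1))$. The central charge of $\rho_0$ is
\[
j_*F\mapsto-\int_{\PP(a)}e^{-i\lambda ch}\op{ch}(F)\,u(h),
\]
where $u$ is a polynomial with $u(0)=1$, independent of $\lambda$. By Theorem \ref{thm: li} and Lemma \ref{lem: basic}, we can reach this central charge from $\rho^{i\lambda c}$ along a segment in $\mathfrak A_+$, moving by a distance $O(1/\lambda)$.

Take a globally generated power $A^\ell$. It is isomorphic to $\cO(c\ell)$ on the formal neighborhood of $\PP(a)$. For large $\lambda$, both our deformation and $\rho_0$ have the restriction property for $A^\ell$. Their phases are close on objects with finite support. They coincide by Theorem \ref{thm: unique}, applied with $\mathcal D=\N_+$ and the morphism defined by $A^\ell$.
\end{proof}

\begin{lemma}\label{lem: weights}
There are positive numbers $\zeta_0,\dots,\zeta_{\beta-1}$ such that
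\[
Z'=-\sum_{k=0}^{\beta-1}\zeta_k\,\chi(\cO(k),-)
\]
lies in $\mathfrak A_+$.
\end{lemma}

\begin{proof}
We have $Z'=Z^g$ with $g=\sum\zeta_kq^{-k}$. Take $g$ to be the multiple of
\[
(1+q^{-1})^{r-1}\prod_{j=1}^r\big(1+q^{-1}+\dots+q^{-(b_j-1)}\big)
\]
with $g(1)=1$. This polynomial in $q^{-1}$ has degree $\beta-1$, has positive coefficients, and has the required divisibility.
\end{proof}

\subsection{Comparing the two components}

\begin{proof}[Proof of Theorem \ref{thm: vgit}]
We construct a local path, lift it, identify its endpoint, and then deform the endpoint.

\emph{The local path.} The functional $Z'$ of Lemma \ref{lem: weights} vanishes on $\cS$ and is negative on the other simple objects of $\cH_+$. The Euler form on $\cS$ is unimodular. So there is a class $N\in K_0(\cS)$ for which $Y=\chi(N,-)$ takes the value $-1$ on $S_\beta,\dots,S_{\alpha-1}$. Adding multiples of $Y$ preserves $\mathfrak A_+$.

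Start at $\rho_0$ and follow the path of Lemma \ref{lem: local path} into the cell of $\cH_+$. Then follow the segment in that cell to $Z'+\delta Y$. Finally, follow the path of Lemma \ref{lem: peel} for $\N_+=\langle\cS,\Phi\N_-\rangle$. If $\mu=0$, then $Y=0$ and this last part is constant.

All central charges along the way lie in $\mathfrak A_+$. The endpoint lies in the cell of a heart $\cH^J$. Its simple objects are the $S_k[J]$, for $k\ge\beta$, and the images under $\Phi$ of the simple objects of $\cH_-$.

\emph{The lifts.} By Lemma \ref{lem: surjective}, these central charges come from a path of admissible classes, from $\Theta_0$ to some $\Theta$. For $v\gg0$, Theorem \ref{thm: lift} gives $\sigma^+\in\Stab^\dagger(\X_+)$ with central charge $Z_{\Theta,v}$.

Let $\Theta^-$ be as in Lemma \ref{lem: transport}. Its central charge on $\N_-$ belongs to the cell of $\cH_-$. By Lemmas \ref{lem: local path} and \ref{lem: surjective} and convexity of the cell, Theorem \ref{thm: lift} applies on $\X_-$ to a path ending at $\Theta^-$. After increasing $v$, we obtain $\sigma^-\in\Stab^\dagger(\X_-)$ with central charge $Z_{\Theta,v}\circ\Phi$. Its restriction to $\N_-$ lies in the cell of $\cH_-$.

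\emph{The endpoint.} Give $\cS$ the stability condition in which the $S_k[J]$ are stable of phase one and mass $\delta$. The left adjoint of $\Phi$ takes each $S_k$ to a fixed object of $\N_-$. The $\sigma^-$-phases of that object are bounded in terms of its amplitude for $\cH_-$, independently of $J$, $\delta$, and $v$. So, if $J$ was chosen large enough, \eqref{eq: gap} holds. Lemma \ref{lem: glue} gives a glued stability condition $\sigma^{\op{gl}}$ on $\Db(\X_+)$.

We check the hypotheses of Theorem \ref{thm: unique} for $\sigma^{\op{gl}}$ and $\sigma^+$.
\begin{itemize}
\item Their central charges agree on $\cS$ and on the image of $\Phi$.
\item Both have the restriction property for $H$. For $\sigma^{\op{gl}}$, this holds because tensoring with $H$ fixes the objects of $\cS$ and commutes with $\Phi$.
\item On $\N_+$, both place $\cH^J$ in phases $(\frac12,\frac32)$.
\item On the other fibers, both give sheaves of finite length phase one.
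\end{itemize}
Therefore $\sigma^{\op{gl}}=\sigma^+\in\Stab^\dagger(\X_+)$. If $\mu=0$, this says that $\Phi(\sigma^-)=\sigma^+$, which proves \emph{a)}.

\emph{The final deformation.} Let $\mu>0$. The subcategories \eqref{eq: filtration} are admissible, and each successive quotient is generated by one exceptional object. Apply Lemmas \ref{lem: peel} and \ref{lem: glue} to them, from the largest to the smallest. This joins our stability condition on $\cS$ to one whose stable objects are the shifts of a full exceptional collection, $E_1,\dots,E_\mu$. Their phases can then be moved freely as long as they stay widely separated in increasing order.

Join $\sigma^-$ to the given $\sigma\in\Stab^\dagger(\X_-)$. First lower all phases in $\cS$ by a large constant, which preserves \eqref{eq: gap}. By Lemma \ref{lem: glue}, we can then glue along both paths. This proves \emph{b)}.
\end{proof}

\section{Exceptional collections as limits of large volume}\label{sec: applications}

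\subsection{Sequences of walls}

\begin{proposition}\label{prop: sequence}
Let $\X_0,\dots,\X_m$ be projective orbifolds. Suppose each pair $(\X_{k-1},\X_k)$ is the pair $(\X_+,\X_-)$ of an isolated wall, and $\X_m$ is a weighted projective stack. Then $\Stab^\dagger(\X_0)$ contains an exceptional stability condition.
\end{proposition}

\begin{proof}
By Lemma \ref{lem: beilinson}, $\Stab^\dagger(\X_m)$ contains the cell of the Beilinson heart. Its simple objects form a full exceptional collection. Repeated use of Lemmas \ref{lem: peel} and \ref{lem: glue} joins this cell to an exceptional stability condition. Now use Theorem \ref{thm: vgit} and descending induction on $k$.
\end{proof}

\subsection{Moduli of weighted points on a line}

Let $\op{PGL}_2$ act on $(\PP^1)^n$ with linearization $(d_1,\dots,d_n)$. The walls are the hyperplanes $\sum_{i\in I}d_i=\sum_{i\notin I}d_i$. Off the walls, the action on the semi-stable locus is free; see \cite[Section 6]{BFK}.

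At a general point of a wall there is one special orbit. It consists of the configurations supported at two points, one carrying $I$ and the other carrying $I^c$. Its normal space has $|I^c|-1$ weights equal to $1$ and $|I|-1$ weights equal to $-1$.

\begin{proof}[Proof of Theorem \ref{thm: applications} a)]
Since $n$ is odd, the symmetric linearization lies in a chamber. Perturb it generically, and then increase $d_1$. We cross walls one at a time.

For each wall, choose the side $I$ containing $1$. Initially $\sum_Id_i<\sum_{I^c}d_i$, so $|I|<|I^c|$. Before the crossing, the exceptional fiber is the locus where the points of $I$ coincide, which is $\PP^{|I^c|-2}$. Thus, if $|I|\ge2$, we cross an isolated wall from $\X_+$ to $\X_-$, with $\alpha=|I^c|-1$ and $\beta=|I|-1$.

The last wall has $I=\{1\}$, and the quotient just before it is $\PP^{n-3}$. Apply Proposition \ref{prop: sequence}.
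\end{proof}

\subsection{Circle actions}

\begin{proof}[Proof of Theorem \ref{thm: applications} b)]
Let $B$ be either $\mathbb A^N$ with all weights one or $\mathbb A^1$ with weight $N$. Let $\mathbb G_m$ act on $V\times B$, and twist the given linearization by a varying rational character. All the quotients are projective. The quotient at one end is $\X$, and the quotient at the other end is empty.

There is one wall for each fixed point $x\in V$, since the weights of the linearization are distinct. At that wall, $\alpha-\beta$ equals $N$ plus the sum of the weights on $T_xV$. This is positive for $N\gg0$. So, moving away from $\X$, we cross each wall from $\X_+$ to $\X_-$.

At the last wall all weights are positive, and the quotient just before it is a weighted projective stack. Apply Proposition \ref{prop: sequence}.
\end{proof}

\end{document}
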